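# Tight Welfare Guarantees in Schelling Segregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bullinger, Suksompong and Voudouris showed that about half of the maximum welfare in Schelling's model can be achieved in polynomial time, and asked whether this factor can be improved. We show that 1/2 is optimal under either of two complexity hypotheses. Under the Small-Set Expansion Hypothesis it is optimal even for $n$ agents and only $n^{\varepsilon}$ vacant nodes. With no vacant nodes, we improve the factor to 0.85. We also disprove their conjecture that the price of Pareto optimality is linear, and show unconditionally that it is $\Theta(n^{4/3}/(\log n)^{2/3})$.

## 1. Introduction

### The model

An instance consists of a connected simple graph $G$ together with $r$ red and $b$ blue agents, where $2\le n=r+b\le |V(G)|$. An *assignment* places the agents on distinct nodes, leaving $|V(G)|-n$ nodes *vacant*.

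An agent's *utility* is the fraction of her occupied neighboring nodes that hold agents of her color. It is 0 if no neighboring node is occupied. The *welfare* is the sum of the utilities, and $\mathrm{OPT}\le n$ is its maximum.

An assignment is *Pareto optimal* (PO) if no assignment makes some agent better off and none worse off. The *price of Pareto optimality* is the largest ratio of OPT to the welfare of a PO assignment, over all instances with $n$ agents.

We write $d_v$ for the degree of a node $v$ and $N(v)$ for its neighborhood. Logarithms are in base 2.

### Previous results

Bullinger, Suksompong and Voudouris [BSV] proved the following.

* An assignment with welfare at least $n/2-1$ can be found in polynomial time, while maximizing welfare exactly is NP-hard. With brute force for bounded $n$, this gives a $(1/2-\varepsilon)$-approximation for every fixed $\varepsilon>0$. They asked for a better approximation or an inapproximability result.
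* For $n\ge3$, every PO assignment has welfare at least $1/\sqrt n$. The price of Pareto optimality lies between $\Omega(n)$ and $O(n^{3/2})$. They conjectured that the welfare is at least $n/(n-1)$ for $n\ge4$, so that the price is $\Theta(n)$.

Deligkas, Eiben and Goldsmith [DEG] showed that exact maximization is NP-hard already for $b=1$, NP-hard on cubic graphs, and W[1]-hard in $n$. To our knowledge, the approximation factor and the general bounds on the price have not been improved since [BSV].

### New results

**Theorem 1 (the factor 1/2 is optimal).** Fix $\varepsilon\in(0,1/4)$.

**(a)** Under the Small-Set Expansion Hypothesis, it is NP-hard to distinguish $\mathrm{OPT}\ge(1-\varepsilon)n$ from $\mathrm{OPT}\le(1/2+\varepsilon)n$. This holds even when at most $n^{\varepsilon}$ nodes are vacant.

**(b)** If a polynomial-time algorithm distinguishes $\mathrm{OPT}=n$ from $\mathrm{OPT}\le(1/2+\varepsilon)n$, then 3SAT with $m$ clauses can be solved in time $2^{m^{3/4}\operatorname{polylog}m}$.

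The conclusion of (b) would contradict the Almost-Exponential Time Hypothesis of [M], which rules out time $2^{m^{1-\gamma}}$ for every fixed $\gamma>0$. We do not assume the original Exponential Time Hypothesis, which [M] reports to be refuted.

Let $\alpha\approx0.858$ be the Raghavendra–Tan rounding constant, recalled in Section 3.

**Theorem 2 (a better factor without vacancies).** For every fixed $\varepsilon>0$, a randomized polynomial-time algorithm finds an assignment of expected welfare at least
$$(\alpha-\varepsilon)\,\mathrm{OPT}-3\kappa\nu .$$
Here $\nu$ is the number of vacant nodes and $\kappa$ is the ratio of the maximum to the minimum degree. In particular, there is a 0.85-approximation on all graphs when no node is vacant.

Theorem 1(a) indicates that the dependence on $\kappa$ cannot be removed.

**Theorem 3 (the price of Pareto optimality).** The minimum welfare of a PO assignment, over all instances with $n\ge3$ agents, is
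$$\Theta\!\left(\frac{(\log n)^{2/3}}{n^{1/3}}\right).$$
The price of Pareto optimality is $\Theta\big(n^{4/3}/(\log n)^{2/3}\big)$. Both statements also hold when restricted to instances without vacancies.

Theorem 3 improves both bounds of [BSV] on the price and disproves their conjecture.

The main new arguments are in Theorems 1(a) and 3. Theorem 1(b) is a short reduction from a theorem of Manurangsi [M]. Theorem 2 adapts the method of Raghavendra and Tan [RT] and uses their computer-assisted inequality. The three sections below are independent of each other.

## 2. The factor 1/2 is optimal

### 2.1 Proof of Theorem 1(a)

The Small-Set Expansion Hypothesis [RS, RST] states that for every $\eta>0$ there is $\delta\in(0,1/2]$ for which the following problem is NP-hard. The input is a regular graph on a vertex set $V_0$, given by its symmetric stochastic adjacency matrix $A_0$, with $k=\delta|V_0|$ an integer. One must distinguish two cases.

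* **Yes:** some $S_0$ with $|S_0|=k$ has $1_{S_0}^{\top}A_01_{S_0}\ge(1-\eta)k$.
* **No:** every $S_0$ with $|S_0|=k$ has $1_{S_0}^{\top}A_01_{S_0}\le\eta k$.

We may assume $k\ge2$.

Our graph has a few *hubs* and many *clients*, and clients are adjacent only to hubs. In the No case, almost all clients that see an occupied hub will see nearly the same proportion of red. The main obstacle is that the hubs could be occupied so sparsely that a client sees only one or two agents. We therefore use many scales of client degree, so that this can happen with noticeable probability at only one scale. This use of scales is borrowed from the hardness proof for unique coverage [DFHS].

**Parameters.** Fix an integer $q\ge10/\varepsilon$ and put
$$\Delta=q^{4q+q^3},\qquad \eta=\frac1{36q^3\Delta^2}.$$
Take the corresponding $\delta$ from the hypothesis, and put
$$T=\lceil q/\delta\rceil,\qquad Q=q(T\Delta)^2 .$$
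All of these are constants, and $q\le T\delta\le2q$.

**Hubs.** The set of hubs is $V=\{1,2\}\times V_0\times[Q]$. Define a symmetric stochastic matrix $A$ on $V$ by
$$A\big((c,u,i),(c',u',i')\big)=\begin{cases}A_0(u,u')/Q&\text{if }c=c',\\0&\text{otherwise.}\end{cases}$$
Thus $A$ consists of two disjoint blown-up copies of $A_0$. Means, norms and inner products $\langle\cdot,\cdot\rangle$ are taken with respect to uniform probability measures.

**Lemma 4.** In the No case, every $f:V\to[0,1]$ of mean $\rho$ satisfies $\|Af\|_2^2\le18\eta(\delta+\rho^2/\delta)$.

*Proof.* Let $U,U'\subseteq V_0$ have size at most $k$. Split each into three pieces of size at most $\lfloor k/2\rfloor$. Any two pieces lie in a common $k$-set, so $1_U^{\top}A_01_{U'}\le9\eta k$.

Every function $V_0\to[0,1]$ of mean at most $\delta$ is a convex combination of indicators of such sets. Hence $\langle\varphi,A_0\psi\rangle\le9\eta\delta$ for any two such functions $\varphi,\psi$.

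Let $g:V_0\to[0,1]$ have mean $\mu>0$, and put $\theta=\min(1,\delta/\mu)$. Taking $\varphi=\theta g$ and $\psi=\theta A_0g$ gives
$$\|A_0g\|_2^2\le 9\eta\delta/\theta^2\le9\eta(\delta+\mu^2/\delta).$$
The final bound also holds when $\mu=0$.

Now let $g_c(u)$ be the average of $f(c,u,i)$ over $i$, and let $\mu_c$ be the mean of $g_c$. Then $\|Af\|_2^2=\frac12\sum_c\|A_0g_c\|_2^2$ and $\mu_1^2+\mu_2^2\le4\rho^2$. The lemma follows. ∎

**Clients.** Consider the following experiment.

1. Choose a *scale* $j\in[q]$ uniformly.
2. Generate $T$ independent *bundles*. For each bundle, choose a *center* $y\in V$ and a *level* $\ell\in[q^3]$ uniformly and independently. Then draw $q^{4j+\ell}$ independent *samples* from the distribution $A(y,\cdot)$.
3. Output the set of all samples.

Each bundle has at most $\Delta$ samples. So there are at most $K=(|V|+1)^{T\Delta}$ possible outputs, and their probabilities can be computed in polynomial time by enumeration.

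Create $n=2qK$ clients so that an output of probability $\pi$ is the neighborhood of either $\lfloor\pi n\rfloor$ or $\lceil\pi n\rceil$ clients. Join the hubs in a path, which makes the graph connected. Take $r=b=n/2$. The number of vacant nodes is $|V|$, and
$$|V|\le n^{1/q}\le n^{\varepsilon},\qquad |V|\le n/q .$$

Given a placement of agents on hubs, let $X$ and $Y$ be the numbers of red and blue samples in the experiment, counted with multiplicity. Entries of $A$ are at most $1/Q$, so the probability that some two samples coincide is at most $(T\Delta)^2/Q=1/q$. Rounding the multiplicities changes the distribution by at most $K/n\le1/q$ in total variation. Therefore:

> $(*)$ The pair (number of red neighbors, number of blue neighbors) of a uniformly random client is within total variation distance $2/q$ of $(X,Y)$.

**Completeness.** In the Yes case let $S_c=\{c\}\times S_0\times[Q]$ and $S=S_1\cup S_2$, so that $S$ has measure $\delta$. Place red agents on $S_1$ and blue agents on $S_2$, and leave the other hubs vacant.

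Call a bundle *active* if its center lies in $S$. Consider three bad events.

* No bundle is active. This has probability $(1-\delta)^T\le e^{-q}\le1/q$.
* Two active bundles have the same level. This has probability at most $(T\delta)^2/(2q^3)\le2/q$.
* For some sample, exactly one of the sample and its center lies in $S$. This has probability at most $T\Delta\cdot2\eta\delta\le4q\Delta\eta\le1/q$.

Suppose none of them occurs. Then all samples of inactive bundles are vacant. All samples of an active bundle are occupied and have the same color, because $A$ does not connect the two copies. The sizes of the active bundles are distinct powers of $q$, so the largest one contains at least a $1-1/q$ fraction of the occupied samples.

By the symmetry between the two copies,
$$\Pr\big[X>0\text{ and }X\ge(1-1/q)(X+Y)\big]\ge\tfrac12-\tfrac2q .$$
By $(*)$, at least $(1/2-4/q)n$ clients offer a red agent utility at least $1-1/q$. The same holds for blue, and the two sets of clients are disjoint.

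Place $\lceil(1/2-4/q)n\rceil$ agents of each color on such clients. Enough agents remain for this, since $|V|\le n/q$. Place all other agents on unused clients. Clients are pairwise nonadjacent, so
$$\mathrm{OPT}\ge(1-8/q)(1-1/q)n\ge(1-\varepsilon)n .$$

**Soundness.** In the No case fix any assignment, and let $\rho$ be the fraction of hubs that are occupied. If $\rho=0$, the welfare is 0. Otherwise let $p$ be the fraction of occupied hubs that are red. Put
$$h_j=\mathbb E[X+Y\mid j]=T\rho\,q^{4j}\,\mathbb E[q^{\ell}].$$
Then $\mathbb E[X\mid j]=ph_j$ and $\mathbb E[Y\mid j]=(1-p)h_j$. Since $h_{j+1}=q^4h_j$, at most one scale satisfies $1/q<h_j<q^3$.

If $h_j\le1/q$, then $\Pr[X+Y>0\mid j]\le1/q$.

Suppose instead that $h_j\ge q^3$, and condition on $j$. Let $f$ be the indicator of the red hubs. In a bundle of size $D$ and center $y$, the number of red samples is binomial, with second moment at most $D\,(Af)(y)+\Delta^2(Af)(y)^2$. The bundles are independent, so Lemma 4 gives
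$$\operatorname{Var}X\le h_j+T\Delta^2\|Af\|_2^2\le h_j+18\eta\Delta^2\Big(T\delta+\frac{(T\rho)^2}{T\delta}\Big).$$
We have $1\le T\delta\le2q\le h_j^2$ and $T\rho\le h_j$. Hence
$$\operatorname{Var}X\le h_j+36\eta\Delta^2h_j^2\le 2h_j^2/q^3 .$$
The same bound holds for $Y$.

By Chebyshev's inequality, with probability at least $1-4/q$ both $X$ and $Y$ are within $h_j/q$ of their means. In that case $X+Y\ge h_j/2$ and
$$|X-p(X+Y)|=\big|(1-p)(X-ph_j)-p\big(Y-(1-p)h_j\big)\big|\le h_j/q .$$
So $X/(X+Y)$ is within $2/q$ of $p$.

Call a client *typical* if it has no occupied neighbor, or if the red fraction of its occupied neighbors is within $2/q$ of $p$. Counting the exceptional scale, the failure probability at the other scales, and the error in $(*)$, at most $(1+4+2)n/q$ clients are not typical.

On a typical client, a red agent has utility at most $p+2/q$ and a blue agent at most $1-p+2/q$. All other agents have utility at most 1. The welfare is therefore at most
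$$\frac n2\Big(p+\frac2q\Big)+\frac n2\Big(1-p+\frac2q\Big)+\frac{7n}q+|V|\le\Big(\frac12+\frac{10}q\Big)n\le\Big(\frac12+\varepsilon\Big)n .\qquad∎$$

### 2.2 Proof of Theorem 1(b)

We use the following unconditional result. It is the main reduction theorem in Section 3 of [M], applied after Dinur's PCP theorem, with the parameter $\ell$ there set to a large constant times the $3/4$ power of the number of variables.

**Theorem (Manurangsi).** For every fixed $\eta>0$, a deterministic reduction running in time $2^{m^{3/4}\operatorname{polylog}m}$ maps a 3-CNF formula with $m$ clauses to a graph $H$ and an integer $k\le|V(H)|$ with these properties. If the formula is satisfiable, then $H$ has a $k$-clique. Otherwise every $k$ vertices of $H$ span at most $\eta\binom k2$ edges.

Take $\eta=\varepsilon/32$. We may assume $k\ge2/\varepsilon$, since otherwise brute force distinguishes the two cases. Define $G$ on $V(H)\times[4]$ as follows.

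* For every $u$, join $(u,1)$ to $(u,2)$ and join $(u,3)$ to $(u,4)$.
* For $u\ne v$, join $(u,i)$ to $(v,j)$ exactly when $uv\notin E(H)$.

Add one node adjacent to all others, so that $G$ is connected. Take $r=b=2k$, so $n=4k$.

A $k$-clique in $H$ gives an induced matching with $2k$ edges in $G$. Place red pairs on $k$ of these edges and blue pairs on the other $k$. This gives welfare $n$.

In the other case, fix an assignment. The occupied nodes project to at most $n$ vertices of $H$. By averaging over $k$-subsets, or by extending to a $k$-set, these span at most $\eta\binom n2$ edges.

Let agent $i$ have $a_i$ neighboring agents, of whom $f_i\le n/2$ share her color. Counting ordered pairs of equal or nonadjacent agents gives
$$\sum_i(n-a_i)\le16\eta n^2+3n .$$
Her utility $u_i$ satisfies $nu_i=f_i+u_i(n-a_i)\le n/2+(n-a_i)$. Summing over $i$, the welfare is at most $n/2+16\eta n+3\le(1/2+\varepsilon)n$.

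A polynomial-time distinguisher therefore decides the formula in the stated time. ∎

## 3. Proof of Theorem 2

### The rounding

Suppose we have consistent pairwise distributions for $\pm1$ variables $X_v$, with a positive semidefinite covariance matrix. The rounding of [RT] draws a centered Gaussian vector $(g_v)$ with this covariance matrix. It sets $Y_v=1$ if $g_v\le\tau_v$ and $Y_v=-1$ otherwise, where $\tau_v$ is chosen so that $\mathbb EY_v=\mathbb EX_v$. Constant variables keep their values.

**Theorem (Raghavendra–Tan; see also the summary in [MPV]).** There is a constant $\alpha\approx0.858$ such that, for every joint distribution of $(X_u,X_v)$,
$$\Pr[Y_u\ne Y_v]\ge\alpha\Pr[X_u\ne X_v].$$

Negating $X_v$ negates $g_v$ and $\tau_v$, and hence $Y_v$. So we also have
$$\Pr[Y_u=Y_v]\ge\alpha\Pr[X_u=X_v].\tag{1}$$
This symmetry between cut and uncut edges was used for bisection problems in [WDX].

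Gebelein's inequality [G] states that the correlation between functions of two jointly Gaussian variables is at most that of the Gaussians, in absolute value. Since $\operatorname{Var}Y_v=\operatorname{Var}X_v=\operatorname{Var}g_v$, it gives
$$|\operatorname{Cov}(Y_u,Y_v)|\le|\operatorname{Cov}(X_u,X_v)|.\tag{2}$$

### Instances without vacancies

We may assume $n\ge4$, so that $\mathrm{OPT}\ge n/2-1\ge n/4$ by [BSV]. Give each edge $uv$ the weight $w_{uv}=1/d_u+1/d_v$. The weights sum to $n$, and the welfare equals the total weight of the monochromatic edges.

If $\min(r,b)\le n/20$, a uniformly random assignment makes each edge monochromatic with probability at least $0.9>\alpha$, and we are done. So assume $r,b>n/20$.

Put $t=\lceil(80/\varepsilon)^4\rceil$. Solve the Lasserre relaxation at a sufficiently high constant level, with the cardinality constraints as in [RT]. As usual we suppress the arbitrarily small numerical error. The solution gives consistent distributions on all sets of at most $t+2$ variables $X_v\in\{\pm1\}$, where $+1$ means red, and
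$$\sum_{uv}w_{uv}\Pr[X_u=X_v]\ge\mathrm{OPT}.$$
After conditioning on any at most $t$ variables, the covariance matrix is positive semidefinite and $\sum_v\mathbb EX_v=r-b$.

We now apply the conditioning method of [BRS, RT]. Choose $i\in\{0,\dots,t-1\}$ uniformly, choose $i$ independent uniform nodes, sample their values, and condition on them. This preserves the objective in expectation.

Conditioning on a nonconstant $X_u$ lowers the expected variance of $X_v$ by $\operatorname{Cov}(X_u,X_v)^2/\operatorname{Var}X_u\ge\operatorname{Cov}(X_u,X_v)^2$. The average variance always lies in $[0,1]$. Telescoping over $i$, the conditioned solution satisfies
$$\mathbb E\Big[\frac1{n^2}\sum_{u,v}\operatorname{Cov}(X_u,X_v)^2\Big]\le\frac1t .$$

Round the conditioned solution. By (1), the expected monochromatic weight is at least $\alpha\,\mathrm{OPT}$. Let $D=\frac12\big|\sum_vY_v-(r-b)\big|$ be the surplus of the color that has too many nodes. By (2) and two applications of Cauchy–Schwarz, $\mathbb ED\le\frac12nt^{-1/4}$.

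Recolor a uniformly random set of $D$ nodes of that color. The color class has at least $n/20$ nodes, so each edge is touched with probability at most $40D/n$. The result is a valid assignment, and its expected welfare is at least
$$\alpha\,\mathrm{OPT}-20nt^{-1/4}\ge(\alpha-\varepsilon)\,\mathrm{OPT}.$$

### Instances with vacancies

Filling or emptying a set $U$ of $\nu$ nodes changes the utility of an agent at $v\notin U$ by at most $|N(v)\cap U|/d_v$. These changes sum to at most $\kappa\nu$.

Add $\nu$ dummy red agents. The new instance has no vacancies, and its optimum is at least $\mathrm{OPT}-\kappa\nu$. Run the algorithm above and then delete the dummies, which costs at most $\kappa\nu+\nu$. The total additive loss is at most $3\kappa\nu$. ∎

## 4. Proof of Theorem 3

### 4.1 A Pareto optimal assignment with vanishing welfare

Let $n$ be large and put $t=\lceil4\log n\rceil$. Choose an integer $b\equiv n\pmod2$ with $(nt)^{1/3}\le b<(nt)^{1/3}+2$. Put
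$$h=\frac{n-b}2,\qquad L=\Big\lfloor\frac{b^2}{5t}\Big\rfloor .$$
Then $t=o(b)$, $b=o(L)$ and $L=o(h)$.

**The graph.** Take a clique $B=C\cup\{v_1,v_2\}$ with $|C|=b-2$. Take also an independent set $I$ consisting of $h$ pairs of nodes.

For each pair independently, split $C$ uniformly at random into parts of sizes $\lfloor|C|/2\rfloor$ and $\lceil|C|/2\rceil$. Join one node of the pair to the first part and the other node to the second. Every node of $C$ then has exactly $h$ neighbors in $I$. Every node of $I$ has between $b/3$ and $2|C|/3$ neighbors in $C$.

For a fixed $t$-subset of $C$ and a fixed pair, the subset lies inside one of the two parts with probability at most $2(2/3)^t\le2/n^2$. The two nodes of a pair have no common neighbor in $C$. So the expected number of copies of $K_{t,t}$ with one side in $C$ and the other in $I$ is at most
$$b^th^t(2/n^2)^t<1 .$$
Fix an outcome with no such copy.

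Finally, join $v_1$ and $v_2$ to two **disjoint** sets of $L$ nodes of $I$. The resulting graph is connected and has $n$ nodes.

**The assignment.** Place blue agents on $B$ and red agents on $I$. All red agents have utility 0. The agents on $C$ have utility $\omega$, and those on $v_1,v_2$ have utility $\sigma$, where
$$\omega=\frac{b-1}{b-1+h},\qquad \sigma=\frac{b-1}{b-1+L}=(5+o(1))\frac tb .$$
For large $n$ we have $\sigma>\max(\omega,3t/b)$. The welfare is
$$2\sigma+(b-2)\omega=O\Big(\frac tb+\frac{b^2}n\Big)=O\Big(\frac{(\log n)^{2/3}}{n^{1/3}}\Big).$$

**The assignment is PO.** Suppose a Pareto improvement places the blue agents on $B'$. It has larger welfare, so $B'\ne B$, and $Z=B'\cap I$ is nonempty. In the new assignment every blue agent has utility at least $\omega$, and at least two have utility at least $\sigma$.

Let $A=B'\cap C$. A blue agent on $C$ has utility at most $\omega$, with equality only if she is adjacent to all other blue agents. So $A$ is completely joined to $Z$.

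Since $Z\neq\emptyset$, this gives $|A|\le\lceil|C|/2\rceil$. Hence $|Z|\ge b-2-|A|\ge t$. There is no $K_{t,t}$ between $C$ and $I$, so $|A|\le t-1$.

A node of $Z$ is adjacent to at most one of $v_1,v_2$. It therefore has at most $t$ blue neighbors, and its agent has utility at most $3t/b<\sigma$.

So the two agents with utility at least $\sigma$ must be on $v_1$ and $v_2$. To reach $\sigma$, each of them must be adjacent to all other blue agents, including those on $Z$. But $v_1$ and $v_2$ have no common neighbor in $I$, a contradiction.

### 4.2 The matching welfare guarantee

**Proposition 5.** Suppose an instance with $n$ agents and no vacancies has a PO assignment of welfare $s$, where $0<s\le1/100$. Then
$$1/s\le400\cdot2^{30\sqrt{s^3n}}.\tag{3}$$

*Proof.* Every positive utility exceeds $1/n$. So $n>100$, and fewer than $sn$ agents have positive utility.

As observed in [BSV], there cannot be both a red and a blue agent of utility 0. Swapping them would hurt nobody and would help any third agent adjacent to one of them, and such an agent exists by connectivity. So we may assume that all blue agents have positive utility. There is at least one blue agent, since otherwise $s=n$. Thus
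$$2\le b<sn .$$

Let $B$ be the set of blue nodes. Let $I$ be the set of red nodes with utility 0, and $P$ the set of remaining red nodes. Then $|I|\ge n/2$, and all neighbors of nodes in $I$ lie in $B$.

Each agent on $P$ has utility at least $1/(b+1)$, so $|P|\le s(b+1)\le b$. Writing $d_v^I=|N(v)\cap I|$, we get
$$d_v\le d_v^I+2b\qquad(v\in B).\tag{4}$$

We may move the blue agents to **any** $b$ nodes of $B\cup I$ without hurting a red agent. To do so, keep the agents on $P$ in place, so that they retain all their red neighbors. Then fill the remaining nodes with the red agents of utility 0. To contradict Pareto optimality, it therefore suffices to find such a move that helps some blue agent and hurts none.

**Claim 1.** $|I|\le b^2\,2^{3sb+1}$.

Let $k=\lfloor1/(2s)\rfloor$, so $k\ge1/(3s)$. Partition $B$ into at most $k$ nonempty blocks of size at most $\lceil b/k\rceil$. This size is at most $3sb+1$ and is less than $b$.

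For $z\in I$, let $A_z$ be a largest intersection of $N(z)$ with a block. Then $|A_z|\ge d_z/k$. There are at most $b\,2^{3sb+1}$ possible sets $A_z$. If the claim fails, some set $A$ equals $A_z$ for at least $b$ nodes $z$.

Keep the blue agents on $A$ in place, and move the other $b-|A|\ge1$ blue agents to such nodes $z$. Each moved agent gets utility at least $1/k\ge2s$, which is more than she had. Each agent on $A$ is adjacent to every moved agent, so she loses nothing. This is a contradiction, and Claim 1 follows.

**Claim 2.** $b^2\le100sn$.

Suppose not. Since $b<sn$, we have $b>100$.

Call a blue agent *poor* if her utility is at most $2s/b$. At least $b/2$ blue agents are poor. A poor agent has at least one blue neighbor, so her node $v$ has $d_v\ge b/(2s)\ge50b$. By (4), $d_v^I\ge48b$.

Let $A$ consist of the $\lfloor b/10\rfloor\ge b/11$ nodes of $B$ with the largest values of $d_v^I$. Every $a\in A$ has $d_a^I\ge48b$, and so $d_a\le2d_a^I$ by (4). Writing $e(\cdot,\cdot)$ for edge counts,
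$$e(A,I)\ge e(B,I)/11,\qquad e(A,I)\ge48b|A| .$$

Call $z\in I$ *good* if at least $d_z/22$ of its neighbors lie in $A$. The nodes that are not good send at most $e(B,I)/22\le e(A,I)/2$ edges to $A$. Each good node sends at most $|A|$ edges to $A$. So there are at least $24b$ good nodes.

Let $J$ be the set of nodes of $I$ with a neighbor in $A$. Consider the polytope
$$\Big\{x\in[0,1]^J:\ \sum_{z\in N(a)\cap I}x_z\ge\frac{4s}b\,d_a^I\ \text{ for all }a\in A\Big\}.$$
It contains the constant vector $4s/b$. Take a vertex of the polytope that minimizes $\sum_zx_z$. There are only $|A|$ constraints besides the bounds $0\le x_z\le1$, so this vertex has at most $|A|$ fractional coordinates. Its support $Z_0$ therefore satisfies
$$|Z_0|\le\frac{4sn}b+|A|<0.14\,b .$$

Choose a set $Z_1$ of $b-|A|-|Z_0|\ge b/2$ good nodes outside $Z_0$. Move the blue agents to $A\cup Z_0\cup Z_1$. Their new utilities are as follows.

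* On $a\in A$, the utility is at least $(4s/b)\,d_a^I/d_a\ge2s/b$.
* On $Z_0$, it is at least $1/b>2s/b$, since these nodes have degree at most $b$ and have a neighbor in $A$.
* On $Z_1$, it is at least $1/22>s$.

Place the at most $b/2$ blue agents who are not poor on $Z_1$, and place the poor agents on the remaining chosen nodes. No blue agent is hurt, and every agent on $Z_1$ is strictly better off. This is a contradiction, and Claim 2 follows.

Combining the two claims,
$$n/2\le|I|\le b^2\,2^{3sb+1}\le200\,sn\,2^{30\sqrt{s^3n}},$$
which gives (3). ∎

### 4.3 Completing the proof

Take a PO assignment with $n\ge3$ agents, possibly with vacancies. Its welfare is positive, because two agents of the same color could be placed on adjacent nodes.

Choose a connected component of the occupied subgraph with welfare $s>0$, and let it have $n'\le n$ nodes. Rearranging agents inside this component affects nobody else. The restriction to the component is therefore a PO assignment of an instance without vacancies.

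Let $n$ be large. Either $s\ge n^{-1/4}$, or Proposition 5 applies to the component and gives
$$30\sqrt{s^3n}\ \ge\ 30\sqrt{s^3n'}\ \ge\ \tfrac14\log n-\log400 .$$
In both cases $s=\Omega\big((\log n)^{2/3}/n^{1/3}\big)$. For bounded $n$, the bound $s>1/n$ suffices.

Section 4.1 attains this order for every large $n$, without vacancies. Since $n/2-1\le\mathrm{OPT}\le n$ in every instance [BSV], the price of Pareto optimality is $\Theta\big(n^{4/3}/(\log n)^{2/3}\big)$. ∎

## 5. Open questions

We do not prove Theorem 1 from $\mathrm P\ne\mathrm{NP}$ alone. We also do not determine the optimal approximation factor for instances without vacancies.
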